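# Global quantum sensing near the Heisenberg limit in ferromagnetic Bose-Einstein condensates: a quench onto the excited-state critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the quadratic Zeeman shift $q$ in a ferromagnetic spin-1 condensate of $N$ atoms. The ground state is known to give an error of order $N^{-2/3}$ close to a critical point, and only shot-noise scaling elsewhere. We prove that a quench from the polar state, a monotone ramp, and one count of the $m_f=0$ atoms give an error $O(\ln N/N)$, uniformly on any compact subinterval of $0<q<2$. The ramp is independent of $q$, and no ancilla or feedback is used. No single measurement on the system can improve this error by more than a factor of order $\ln N$. A ramp of duration polylogarithmic in $N$ reaches the same error with high probability, so the protocol has Heisenberg scaling in both atom number and time, up to logarithms. The scaling survives at any fixed temperature. With detection noise $\sigma\ge\ln N$ the error is $O(\sigma/N)$, which is optimal.

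## I. Introduction

Independent atoms estimate an energy shift with an error proportional to $N^{-1/2}$, the standard quantum limit (SQL). Entangled atoms can reach the Heisenberg scaling $N^{-1}$. The gain usually costs dynamic range, because a very sensitive state responds unambiguously only in a narrow window of the parameter. Interferometers recover the range with adaptive stages [1, 2] or numerically optimized circuits [3].

Sensors based on phase transitions face the same difficulty. Mirkhalaf, Benedicto Orenes, Mitchell and Witkowska [4] studied the ground state of a ferromagnetic spin-1 condensate. They found numerically a Fisher information proportional to $N^{4/3}$ for the shift $q$, accessible by atom counting. The enhancement is confined to a distance of order $N^{-2/3}$ from the critical points $q=\pm2$, and it is lost at temperatures above the critical gap. Salvia, Mehboudi and Perarnau-Llobet [5] showed that non-adaptive sensors with such a shrinking critical region return to shot-noise scaling when the prior width is fixed. Related global analyses are given in [6, 7].

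Larger *local* Fisher information is known at first-order transitions [8], at dynamical transitions [9, 10], and for optimized ground-state probes [11]. The work closest to ours is that of Wang and Marzolino [12], on the excited-state transition of the Lipkin-Meshkov-Glick model. They fit an eigenstate quantum Fisher information $\sim N^{2.07}$, and they use the overlap of a polarized state with the critical levels. Their eigenstates are prepared by the phase-estimation algorithm, which needs ancillas and controlled evolutions. With a magnetization readout they report a variance near $N^{-1.5}$.

In this paper we use the excited-state critical line of the spinor condensate [13]. The polar state lies on this line for every $0<q<2$, so no tuning is needed. We show that it occupies a band of $O(\ln N)$ levels whose position in the spectrum is an explicit function of $q$. An adiabatic ramp converts the level index into an atom number, and one count then determines $q$ to $O(\ln N/N)$. To our knowledge this is the first proof that a non-adaptive critical sensor, read once by atom counting, comes within a logarithm of Heisenberg scaling on a window of fixed width.

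The experimental operations are familiar. Adiabatic sweeps of the ground state were proposed in [14] and realized in [15], and sweeps of excited levels were studied numerically in [16]. The relation of level index to phase-space area is the Bohr-Sommerfeld rule. Our contribution is the sensing protocol and the error bounds at the separatrix, including a proof that the ramp can be fast.

Section II introduces the model and Section III the limits on estimation. Section IV gives the main result. Section V treats ramp duration, temperature and detection noise, and Section VI concludes. The spectral and dynamical estimates are proved in the appendices.

## II. System and model

As in [4], we use the single-mode approximation with even $N$ and zero magnetization. The spin-interaction energy is the unit of energy, and $\hbar=k_B=1$. Let $K=N-\hat N_0$ count the atoms in $m_f=\pm1$. Up to a constant,

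$$H(Q)=QK-W,\qquad W=\hat J^2/2N. \tag{1}$$

The total shift $Q=q+g(t)$ consists of the unknown static part $q$ and a known control $g(t)$, supplied for instance by microwave dressing.

In the basis $|k\rangle=|k,N-2k,k\rangle$, $0\le k\le N/2$, we have $K=2k$. The matrix $H$ is tridiagonal, with diagonal entries $a_k$ and off-diagonal entries $-b_k$:

$$a_k=2Qk-\frac{(N-2k)(2k+1)+k}{N},\qquad b_k=\frac{k+1}{N}\sqrt{(N-2k)(N-2k-1)}. \tag{2}$$

Its eigenvalues $E_0<\dots<E_{N/2}$ are simple and nondecreasing in $Q$. We denote the eigenvectors by $\phi_j(Q)$. From (2) and $\hat J^2\le N(N+1)$,

$$0\le W\le\tfrac{N+1}{2},\qquad W\le 2K+2,\qquad \|W\psi\|\le2\|K\psi\|+2\|\psi\|. \tag{3}$$

With $x=K/N$ and the conjugate phase $\varphi$, the mean-field energy per atom is

$$h(x,\varphi)=Qx-x(1-x)\,m,\qquad m=1+\cos\varphi. \tag{4}$$

Let $A_Q(\varepsilon)$ be the fraction of $[0,1]\times[0,2\pi]$ on which $h<\varepsilon$. For $0<Q<2$ the polar state $x=0$ lies on the separatrix $h=0$. The condition $h<0$ reads $x<1-Q/m$, and integration over $\varphi$ gives the enclosed area

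$$f(Q)=A_Q(0)=\frac{\arccos(Q-1)-\sqrt{Q(2-Q)}}{\pi},\qquad f'(Q)=-\frac1\pi\sqrt{\frac{2-Q}{Q}}. \tag{5}$$

We fix a compact interval $\Theta\subset(0,2)$ of positive length that contains $q$. Any interval shorter than 2 can be moved into $(0,2)$ by a known offset. We write $\ell=\ln N$ and take $N$ large. The positive constants $c,C$ depend only on $\Theta$ and may change from line to line.

## III. Quantum estimation theory

We judge a protocol by the error of an estimate $\hat q$ obtained from one run, in the worst case over $\Theta$. Two limits apply.

The first concerns the duration $\tau$. Since $\partial_qH=K$ has spectral width $N$, the classical and quantum Fisher information obey [17]

$$F_c\le F_Q\le N^2\tau^2. \tag{6}$$

The second holds for any duration.

**Proposition.** *For any single measurement on the zero-magnetization sector, there is a $q\in\Theta$ at which the error exceeds $c/N$ with probability at least $1/2$. If the measurement is a count of $\hat N_0$ with Gaussian noise of width $\sigma\le N$, the same holds with $c(1+\sigma)/N$.*

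*Proof.* Suppose the outcome density obeys $p(y|q)\le\bar p(y)$ for all $q$, and put $Z=\int\bar p$. The probability that $|\hat q-q|\le\delta$, averaged uniformly over $\Theta$, is at most $2\delta Z/|\Theta|$. For any measurement we may take $\bar p$ to be the trace of the measurement operator, so $Z=N/2+1$. For a noisy count we may also take the upper envelope of the shifted Gaussians, so $Z\le1+N/(\sqrt{2\pi}\,\sigma)$. Choose $\delta=|\Theta|/4Z$. ∎

## IV. Precise estimation along the critical line

The protocol has four steps.

1. Prepare the polar state $|k=0\rangle$, or more generally a state with $\kappa^2=\langle(K+1)^2\rangle$. The polar state has $\kappa=1$.
2. Switch the control suddenly to $g=0$.
3. Raise $g$ monotonically to $g=N$.
4. Count the $m_f=0$ atoms to obtain $K$. Clip $K/N$ to $f(\Theta)$ and apply $f^{-1}$ to obtain $\hat q$.

We allow independent additive counting noise with zero mean and variance $\sigma^2$. The protocol rests on the following estimate, proved in Appendix A.

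**Lemma 1 (level count).** *Let $\mathcal N(E)$ be the number of eigenvalues of $H(Q)$ not exceeding $E$. Uniformly for $Q$ in compact subsets of $(0,2)$ and for all real $E$,*

$$|2\mathcal N(E)-Nf(Q)|\le C\ell\,(1+|E|).$$

**Theorem 1.** *In the limit of an adiabatic ramp,*

$$\sup_{q\in\Theta}\ \mathbb E\,(\hat q-q)^2\le C\,\frac{\kappa^2\ln^2N+\sigma^2}{N^2}. \tag{7}$$

*Proof.* Define the level-index operator $\hat\jmath(Q)=\sum_j j\,|\phi_j\rangle\langle\phi_j|$. Since $\mathcal N(E_j)=j+1$, Lemma 1 gives

$$|2j-Nf(q)|\le C\ell\,(1+|E_j(q)|). \tag{8}$$

By (3), the initial state has $\langle H(q)^2\rangle\le C\kappa^2$. Therefore

$$\big\langle(2\hat\jmath(q)-Nf(q))^2\big\rangle\le C\kappa^2\ell^2. \tag{9}$$

The spectrum is simple for every $Q$, so an adiabatic ramp preserves the distribution of $\hat\jmath$. By (3) and Weyl's eigenvalue inequality, both $K$ and $2\hat\jmath(Q)$ lie within $(N+1)/2Q$ of $H(Q)/Q$ in norm. Hence

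$$\|K-2\hat\jmath(Q)\|\le(N+1)/Q, \tag{10}$$

which is at most 2 at the end of the ramp. The measured count thus has mean square deviation at most $C\kappa^2\ell^2+\sigma^2$ from $Nf(q)$. Clipping cannot increase this deviation, and $|f'|\ge c$ on $\Theta$. ∎

The error $N^{-2/3}$ of [4] is thereby reduced to $\ln N/N$, while the working window grows from order $N^{-2/3}$ to a constant. The Hamiltonian, the control and the observable are the same. By the Proposition, at most a factor of order $\ln N$ remains to be gained in one run. There is no conflict with [5], because the enhancement is not confined to a shrinking interval.

## V. Experimental protocol and sources of noise

### A. Effect of finite ramp time

The usual adiabatic condition would demand a time at least of order $N$, since $\|\partial_QH\|=N$. A much faster ramp suffices. Put $t_1=\ell^{17}$ and

$$g(t)=\begin{cases}\dfrac{\ell^3}{N}\,\dfrac{t}{t_1},&0\le t\le t_1,\\[2mm] \dfrac{\ell^3}{N}+N^{-3}\big(e^{(t-t_1)/\ell^5}-1\big),&t>t_1,\end{cases} \tag{11}$$

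and stop at $g=N$. The first stage lifts the occupied levels just above the separatrix. The second stage is exponential and lasts $O(\ell^6)$.

**Theorem 2.** *The ramp (11) has duration $\tau\le2\ln^{17}N$. For every $q\in\Theta$ and every $\lambda>0$ it gives*

$$\Pr\Big[\,|\hat q-q|>\lambda\,\frac{\kappa\ln N+\sigma}{N}\Big]\le\frac{C}{\lambda^2}+\frac{C\kappa^2}{\ln^2N}. \tag{12}$$

The proof uses two gap estimates, established in Appendix B.

**Lemma 2 (gaps).**

*(a) Uniformly for $Q$ in compact subsets of $(0,2)$ and $\ell\le\Lambda\le\ell^4$, distinct eigenvalues in $[-\Lambda,\Lambda]$ differ by at least $c/\Lambda$.*

*(b) There is an absolute constant $C_0$ such that, for every $Q>0$, the condition $C_0\le E_j\le QN-C_0$ implies $E_{j+1}-E_j\ge c\sqrt{E_j(QN-E_j)}/N$.*

*Proof of Theorem 2.* By averaging, it suffices to treat a pure initial state $\sum_jc_j\phi_j(q)$. Keep only the levels with $|E_j(q)|\le\ell$. The discarded vector has norm at most $C\kappa/\ell$. By (8), the retained levels satisfy $|2j-Nf(q)|\le C\ell^2$. There are $O(\ell^2)$ of them, so $\sum|c_j|\le C\ell$ over these levels.

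During the first stage their energies rise by at most $\ell^3$. Lemma 2(a) therefore gives a gap $\Delta\ge c\ell^{-3}$ around each of them. We use the adiabatic theorem in the following form [18, Theorem 3]. For a linear interpolation of duration $t_1$ and total change $\delta H$, a simple eigenvector with gap at least $\Delta$ is followed, up to a phase, with norm error at most

$$\frac{C}{t_1}\Big(\frac{\|\delta H\|}{\Delta^2}+\frac{\|\delta H\|^2}{\Delta^3}\Big).$$

Here $\|\delta H\|=\ell^3$, so the error is $O(\ell^{-2})$ per level.

Appendix C shows that the second stage takes each retained eigenvector to within $O(N^{-1/2})$ of a vector $\chi_j$ with

$$\|(K-2j)\chi_j\|\le C. \tag{13}$$

The final state therefore differs from $\Psi=\sum c_je^{i\alpha_j}\chi_j$ by at most $C\kappa/\ell$ in norm, for suitable phases $\alpha_j$. The $\chi_j$ are within $O(N^{-1/2})$ of an orthonormal family. Equations (9) and (13) then give

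$$\|(K-Nf(q))\Psi\|\le\Big\|\sum c_je^{i\alpha_j}(2j-Nf(q))\chi_j\Big\|+C\sum|c_j|\le C\kappa\ell.$$

Chebyshev's inequality, applied to $\Psi$ and to the counting noise, yields (12). ∎

To compare with the Fisher information of [4], take the polar state and $\sigma=0$. By (12), the count distributions at two points of $\Theta$ separated by $C\ell/N$ have total variation distance at least $1/2$. This distance is at most $\frac12\int\sqrt{F_c}\,dq$. The average of $F_c$ over every such interval thus obeys

$$\overline{F_c}\ge c\,N^2/\ln^2N. \tag{14}$$

This matches (6) up to a power of $\ln N$.

### B. Effect of non-zero temperature

Suppose the initial state is the zero-magnetization Gibbs state at temperature $T$ and control $g=3$, so that $3<Q<5$. The min-max principle and (3) give $2(Q-2)j-2\le E_j\le2Qj$. Hence

$$2j-2\le E_j-E_0\le10j+2.$$

The last inequality in (3) gives $\|K\phi_j\|\le(|E_j|+2)/(Q-2)\le10j+4$.

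For $T\le N$, the sum $\sum_j e^{-(E_j-E_0)/T}$ is at least $c(1+T)$. The same sum weighted by $(j+1)^2$ is at most $C(1+T)^3$. Therefore

$$\kappa\le C(1+T), \tag{15}$$

and this bound is trivial for $T>N$.

Both theorems thus keep their scaling at any fixed temperature. In the adiabatic limit the error stays below $N^{-2/3}$ for $T\ll N^{1/3}/\ln N$, and below the SQL for $T\ll N^{1/2}/\ln N$. The ground-state scheme instead needs $T$ below a gap that closes with $N$ [4].

### C. Effect of detection noise

At fixed temperature and $\sigma\ge\ln N$, the error is $O(\sigma/N)$. For Gaussian noise the Proposition shows that this is optimal, up to a constant, among all protocols ending with one such count. Noise $\sigma\ll N^{1/3}$ still leaves the error below that of the noiseless ground-state sensor. Noise $\sigma\ll N^{1/2}$ leaves it below the SQL.

## VI. Summary and conclusion

A quench places the polar state at a level index that encodes $q$ through the separatrix area (5), and a ramp makes this index readable by atom counting. One run gives an error $O(\ln N/N)$ across a fixed window. Polylogarithmic time suffices, and neither a fixed temperature nor counting noise up to $\ln N$ changes the scaling.

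These are asymptotic results. We have not computed the constants or made simulations, and we claim no particular gain at the atom numbers used in [4]. The exponent 17 comes from the proof and is not optimized. The mean-square bound (7) is proved in the adiabatic limit, whereas for the fast ramp we prove the probability bound (12).

We assume a single spatial mode, zero magnetization, no atom loss, and known values of $N$ and of the interaction energy. The ramp ends at a shift $N$ times that energy. By (10), stopping at a smaller value $g_f$ adds $O(1/g_f)$ to the adiabatic error. Whether the remaining factor $\ln N$ can be removed is open.

## Appendix A: Proof of Lemma 1

**Area estimate.** Uniformly for $Q$ in compact subsets of $(0,2)$,

$$|A_Q(\varepsilon)-A_Q(0)|\le C|\varepsilon|\ln(2+1/|\varepsilon|). \tag{A1}$$

Only small $\varepsilon$ needs proof. Consider the set $|h|\le|\varepsilon|$. For $x$ below a small constant, $Q/(1-x)$ stays in a compact subset of $(0,2)$. The allowed phases then have measure at most $C\min(1,|\varepsilon|/x)$. For larger $x$, the condition forces $m\ge Q/2$ and confines $x$ to an interval of length $C|\varepsilon|$. Integration gives (A1).

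**Reduction.** Put $n=N/2+1$, $x_k=(k+\frac12)/n$ and $\rho_k=x_k(1-x_k)$. Let $H'$ have diagonal entries $N(Qx_k-\rho_k)$ and off-diagonal entries $-\frac N2\sqrt{\rho_k\rho_{k+1}}$. By (2), $\|H-H'\|\le C$.

The matrix $H'-N\varepsilon$ is congruent to $2V-S-S^\dagger$, where $S$ is the shift and $V$ is diagonal with entries $V(x_k)$,

$$V(x)=\frac{Q-\varepsilon}{1-x}-\frac{\varepsilon}{x}-1.$$

This function has at most two intervals of monotonicity. Let $\theta=\arccos V$, with $V$ clipped to $[-1,1]$. The condition $h<\varepsilon$ is equivalent to $\cos\varphi>V$. Comparison of the sum with its integral gives

$$\frac1\pi\sum_k\theta_k=nA_Q(\varepsilon)+O(1).$$

We show that the number of negative eigenvalues of $2V-S-S^\dagger$ equals this sum up to $O(\ell)$.

Cut the chain where the monotonicity changes and where $V$ crosses $\pm(1-n^{-2})$. There are at most five cuts, and each changes the count by at most one. A block with $V\ge1-n^{-2}$ is positive, because $4\sin^2\frac{\pi}{2n+2}>2n^{-2}$. On it $\sum\theta_k=O(1)$. Similarly, a block with $V\le-1+n^{-2}$ is negative and has $\sum(\pi-\theta_k)=O(1)$.

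**Oscillatory blocks.** We use Sturm's theorem and a Prüfer phase [19]. Relabel the sites of a remaining block from 1. Its number of negative eigenvalues is the number of sign changes of the leading minors, which obey

$$u_{k+1}=2\cos\theta_k\,u_k-u_{k-1},\qquad u_0=0,\quad u_1=1.$$

We may take $\varepsilon$ generic, so that no minor vanishes. Set $z_k=u_k-e^{-i\theta_k}u_{k-1}$. Then

$$e^{i\theta_k}z_k=u_{k+1}-e^{-i\theta_k}u_k,\qquad z_{k+1}=u_{k+1}-e^{-i\theta_{k+1}}u_k.$$

These numbers have imaginary parts $u_k\sin\theta_k$ and $u_k\sin\theta_{k+1}$. They lie in the same half-plane, and the angle between them is at most

$$\frac{\pi\,|\theta_{k+1}-\theta_k|}{\max(\sin\theta_k,\sin\theta_{k+1})}.$$

On the block, $\theta_k$ is monotone and $\sin\theta_k\ge1/n$. These angles therefore sum to at most $\pi+\pi\int d\theta/\sin\theta=O(\ell)$, where the first term covers a possible step across $\pi/2$.

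So the argument of $z_k$ advances by $\sum\theta_k+O(\ell)$. Each crossing of a multiple of $\pi$ is one sign change. Thus $H'$ has $nA_Q(\varepsilon)+O(\ell)$ eigenvalues below $N\varepsilon$. Taking $N\varepsilon=E\pm C$ and using (A1) proves the lemma. ∎

## Appendix B: Proof of Lemma 2

### 1. Near the separatrix

Let $u,u'$ be real orthonormal eigenvectors with eigenvalues $E$ and $E+\delta$ in $[-\Lambda,\Lambda]$. We may assume $0<\delta\le1/\Lambda$. Put $k_0=\lceil C_1\Lambda\rceil$, with $C_1$ a large constant. Green's identity gives

$$b_{k_0}\,|u_{k_0}u'_{k_0+1}-u_{k_0+1}u'_{k_0}|\le\delta.$$

The smaller singular value of a $2\times2$ matrix is at most $|\det|^{1/2}$. Hence some real unit vector $\psi$ in the span of $u,u'$ satisfies

$$b_{k_0}(\psi_{k_0}^2+\psi_{k_0+1}^2)\le\delta,\qquad \|r\|\le\delta,\quad r=(H-E)\psi. \tag{B1}$$

We bound its weight in three regions.

*Middle region.* Consider $k\ge k_0$ with $x=2k/N\le x_1=\frac25(2-Q)$. The recurrence propagates $\sqrt{b_k}\,(\psi_{k+1},\psi_k)$ by the matrices

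$$\mathcal T_k=\begin{pmatrix}(a_k-E)/\sqrt{b_kb_{k-1}}&-\sqrt{b_{k-1}/b_k}\\ \sqrt{b_k/b_{k-1}}&0\end{pmatrix},$$

with a source of size $|r_k|/\sqrt{b_k}$. These matrices have determinant one and trace $2[Q/(1-x)-1]+O(\Lambda/k)$. For large $C_1$ the trace stays in a compact subset of $(-2,2)$. Also $\|\mathcal T_{k+1}-\mathcal T_k\|\le C(\Lambda/k^2+1/N)$, which has a bounded sum.

Each $\mathcal T_k$ has unimodular eigenvalues and a well-conditioned eigenbasis that is Lipschitz in $\mathcal T_k$. All products of consecutive $\mathcal T_k$ are therefore bounded. Since $b_k\asymp k$ here, (B1) gives

$$\sqrt k\,|\psi_k|\le C(\sqrt\delta+\delta\sqrt\ell)\le C\sqrt\delta. \tag{B2}$$

One backward step extends this to $k_0-1$. The middle region carries weight at most $C\delta\ell$.

For the other two regions we use a positive-commutator argument in the manner of Mourre [20]. Let $Z=[H,K]$ and $\Gamma=-[H,Z]$. Direct multiplication shows that both are tridiagonal, with $Z_{kk}=0$, $Z_{k+1,k}=-Z_{k,k+1}=2b_k$, and

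$$\Gamma_{kk}=4(b_k^2-b_{k-1}^2),\qquad \Gamma_{k+1,k}=-2(a_{k+1}-a_k)b_k. \tag{B3}$$

*Inner region.* For $k\le k_0$, the entries (B3) are $4(2k+1)$ and $-4(Q-1)(k+1)$, up to $o(1)$. Since $|Q-1|\le1-c$, diagonal dominance gives $\Gamma\ge c(k+1)$ on these sites.

Let $\psi'$ be the restriction of $\psi$ to $k\le k_0$, and put $\mu^2=\sum_{k\le k_0}(k+1)\psi_k^2$. Then

$$c\mu^2\le\langle\psi',\Gamma\psi'\rangle\le2\,|\langle(H-E)\psi',Z\psi'\rangle|\le C\delta\sqrt{k_0}\,\mu+Ck_0\delta.$$

The first term on the right comes from $r$. The second comes from the two sites at the cut, by (B2). Hence $\mu^2\le C\Lambda\delta$.

*Outer region.* Inserting (2) into (B3) gives, with $x=K/N$,

$$\Gamma=4NQ\,x(2-Q-3x)+4(Q-1+2x)H+O(1)$$

in operator norm. Moreover, $|\langle\psi,\Gamma\psi\rangle|\le2\|r\|\,\|Z\|\le CN\delta$. It follows that

$$\langle x(2-Q-3x)\rangle=O(\delta+\Lambda/N).$$

The function being averaged is at most $-c$ for $x>x_1$. The outer weight is therefore at most $C$ times the remaining weight, plus $O(\delta+\Lambda/N)$.

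Adding the three regions gives $1\le C\Lambda\delta+C\Lambda/N$, which proves (a).

### 2. Above the separatrix

Put $Y=N/2+3/4$, $y=k+\frac12$ and $G(y)=2y(Y-y)/N$. For $E=E_j$, define $\alpha,\beta$ by $\alpha+\beta=2Q$ and $\beta Y=E+Q-1/2N$. Then $\beta Y\ge E-1$ and $\alpha Y\ge QN-E$. Equation (2) becomes

$$a_k-E=y(Y-y)\Big[\frac{\alpha}{Y-y}-\frac\beta y\Big]-2G(y),$$

$$b_k=\sqrt{G(y)G(y+1)}\,\big[1+O(y^{-2}+(Y-y)^{-2})\big].$$

Let $H_-$ and $H_+$ be $H$ with its last or first site removed, both indexed from $k=0$. Let $P$ be diagonal with $P_k^2=G(y)/G(y+1)\le5$. The matrix

$$P(H_+-E-\eta)P-(H_--E)$$

has off-diagonal entries $O(1/y+1/(Y-y))$. Its diagonal entries are $s_k-\eta P_k^2$, where

$$s_k=\frac{\alpha y}{Y-y-1}+\frac{\beta(Y-y)}{y+1}.$$

We have both $s_k\ge\sqrt{\alpha\beta}$ and $s_k\ge cY\min(\alpha,\beta)\,[1/y+1/(Y-y)]$. For large $C_0$ and $\eta=\sqrt{\alpha\beta}/10$, the matrix is diagonally dominant and hence nonnegative.

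By Cauchy interlacing, $H_--E$ has at most $j$ negative eigenvalues. The same then holds for $H_+-E-\eta$. Interlacing once more gives $E_{j+1}\ge E+\eta$, which proves (b). ∎

## Appendix C: The exponential ramp

Fix a level with $|2j-Nf(q)|\le C\ell^2$. Put $q_1=q+\ell^3/N-N^{-3}$ and consider

$$Q(t)=q_1+N^{-3}e^{vt},\qquad N^{-5}\le v\le\ell^{-5},$$

from $t=0$ until $Q=N^2$. The second stage of (11) is an initial part of the case $v=\ell^{-5}$.

**Lemma 3.** *There are vectors $\chi(t)$ of norm $1+O(1/N)$, continuous in $(t,v)$, such that*

- *(i) $\|(i\partial_t-H)\chi\|\le C/N$;*
- *(ii) $\|(K-2j)\chi\|\le CN/Q$;*
- *(iii) whenever $\dot Q\le N^{-3}$, $\|(H-z)\chi\|\le C/N$ for some number $z$.*

We construct $\chi$ by a WKB iteration with optimal truncation. The technique is that of Neishtadt's averaging theorem [21]; here it must be made uniform near the separatrix.

### 1. Phase representation

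Identify $|k\rangle$ with $e^{ik\varphi}$, now for all integers $k$. With $D=-i\partial_\varphi+\frac12$ and $\gamma=1+3/2N$, define the symmetric operator

$$\mathcal L=\frac4N DmD-\gamma(Dm+mD)+2QD-Q+\frac{\cos\varphi+1/2}{N}.$$

Its diagonal entries are $a_k$, and its off-diagonal entries are $-(k+1)(N-2k-\frac12)/N$. It therefore decouples $k<0$ from $k\ge0$ exactly. Its entries agree with those of $H$ up to $O(1/N)$ for $0\le k\le(1-c)N/2$, and up to $O(1)$ for the other $k\le N/2$.

From here on, $\langle\cdot\rangle$ denotes the average over real $\varphi$. Put $I=(2j+1)/N$. For a periodic function $x(\varphi,t)$ with $\langle x\rangle=I$, the function

$$\psi=\exp\Big[\frac{iN}2\int_0^\varphi x\,d\varphi'-\frac{i\varphi}2+i\zeta(t)\Big]$$

is periodic and satisfies $D\psi=(Nx/2)\psi$. Substitution gives

$$(\mathcal L-i\partial_t)\psi=\big[N(h+B[x])-Q+\dot\zeta\big]\psi, \tag{C1}$$

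$$B[x]=\frac12\partial_t\!\int_0^\varphi\! x\,d\varphi'+\frac1N\Big[-2i(mx)'+i\gamma m'-\frac32mx+\frac{\cos\varphi+1/2}N\Big].$$

We regard $x$ as a function of $(\varphi,Q)$, so $\partial_t=v(Q-q_1)\partial_Q$. The aim is to make $h+B[x]$ almost independent of $\varphi$.

### 2. Real orbits

For $0<u<Q$, the positive solution of $h=u$ is

$$X=\frac{2u}{Q-m+R}=\frac{m-Q+R}{2m},\qquad R=\sqrt{(Q-m)^2+4mu}.$$

Its derivatives are $X_u=1/R$, $X_Q=-X/R$ and $X_m=X(1-X)/R$. Also $\langle X\rangle=A_Q(u)$.

For $Q\ge q_1$, define $d(Q)\in(0,Q)$ by $A_Q(d)=I$. Write $X_0,R_0$ for the values at $u=d$. The following bounds hold:

$$d\ge\frac{c\ell^2}{N},\qquad \frac{Qd}4\le R_0^2\le(Q+2)^2,\qquad \Big\langle\frac1{R_0}\Big\rangle\le\frac{C\ell}{Q+2},$$

$$X_0\le1-c,\qquad Q-q_1\le C\ell d. \tag{C2}$$

We verify them in order.

- We have $I-f(q_1)\ge c\ell^3/N$. So (A1) bounds $d(q_1)$ from below, and $d$ increases with $Q$.
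- The lower bound on $R_0$ follows by separating $m\ge Q/2$ from $m<Q/2$. The upper bound follows from $R_0=Q-m+2mX_0$.
- Fix $Q_2$ between $\max\Theta$ and 2. For $Q\le Q_2$, the zeros of $Q-m$ are uniformly simple and $R_0\ge c(|Q-m|+\sqrt d)$, which gives the logarithm. For $Q\ge Q_2$, (A1) gives $d\ge d(Q_2)\ge c$, so $R_0\ge c(Q+2)$.
- The identity $1-X_0=(Q-d)/(Q+mX_0)$ shows that the minimum of $1-X_0$ is comparable to its mean $1-I\ge c$.
- Finally, $d'(Q)=\langle X_0/R_0\rangle/\langle1/R_0\rangle$ lies in $[c/\ell,1]$.

### 3. Complex neighborhood

Put $s=\sqrt{\ell/N}$. For $\frac12\le r\le1$, let $\Omega_r$ consist of the points with

$$|\operatorname{Im}\varphi|<rs,\qquad |Q-Q_*|<r\,d(Q_*)/\ell$$

for some real $Q_*\ge q_1$. In estimates, $d,R_0,X_0$ are evaluated at $(\operatorname{Re}\varphi,Q_*)$. For periodic analytic $w$, let $\|w\|_r=\sup_{\Omega_r}|w|/d$.

By (C2), $d\le2R_0$, $d\le CR_0^2$ and $s\le C\ell^{-1/2}R_0$. For $|u-d|\le d/\sqrt\ell$, it follows that $X$ is analytic and

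$$R=R_0\,[1+O(\ell^{-1/2})],\qquad X=X_0+O(\ell^{-1/2}),\qquad |X|\le CR_0. \tag{C3}$$

For the last two estimates, use the first formula for $X$ where $m(\operatorname{Re}\varphi)<Q_*/2$ and the second formula elsewhere.

Given $\|w\|_r\le1/\ell$, we solve

$$\langle X(e+w)\rangle=I$$

for $e=e(Q)$. At $e=d$ the mismatch is $O(d/\ell)\langle1/R_0\rangle$. On the disc $|e-d|\le d/(2\sqrt\ell)$, the derivative is $\langle1/R_0\rangle[1+O(\ell^{-1/2})]$. The contraction principle gives a unique root in this disc, with $|e-d|\le Cd/\ell$. Uniqueness makes it independent of the choice of $Q_*$ and analytic in $Q$. It is Lipschitz in $\sup_\varphi|w|$.

Writing $x[w]=X(e+w)$, we obtain

$$|x[w]-x[\tilde w]|\le C\,\frac d{R_0}\,\|w-\tilde w\|_r. \tag{C4}$$

### 4. Iteration

Set $w_0=0$, $x_i=x[w_i]$ and $w_{i+1}=-B[x_i]$. The derivative formulas for $X$ and (C3) give $|\partial_\varphi x_0|\le C$ and $|\partial_Qx_0|\le C/R_0$. Hence, by (C2),

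$$\|w_1\|_1\le Cv\ell^2+C\ell^{-2}\le C\ell^{-2}.$$

Let $n=\lceil\ell\rceil$, and reduce $r$ by $1/4n$ at each step. By Cauchy's estimate, $\partial_Q$ costs a factor $Cn\ell/d$ and $\partial_\varphi$ costs a factor $Cn/s$. In the time-derivative term of $B$, integrating (C4) over $\varphi$ costs $C\ell$, and $v|Q-q_1|\le Cv\ell d$. Successive differences $w_{i+1}-w_i$ therefore shrink by a factor at most

$$Cn\Big(v\ell^3+\frac1{Ns\sqrt{d(q_1)}}\Big)\le C\ell^{-1/2}.$$

All iterates stay in the permitted ball. The norm of $w_{n+1}-w_n$ is at most $(C\ell^{-1/2})^n$, which is smaller than any fixed power of $1/N$.

Choose $x=x_n$, with its constant $e$, and put $\dot\zeta=Q-Ne$. The bracket in (C1) is then $N(w_n-w_{n+1})=O(N^{-20})$ for $Q\le N^2$. Normalize $\psi$ at $t=0$. Since $\mathcal L$ is symmetric and the ramp lasts at most $5\ell N^5$, its norm remains $1+O(N^{-14})$.

### 5. Return to the finite system

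By (C2) and (C3), $|x|\le1-c$ on the complex domain. Parseval's identity on the line $\operatorname{Im}\varphi=-s/2$ gives

$$\sum_ke^{ks}|\psi_k|^2\le e^{(1-c)sN/2}\,\|\psi\|^2.$$

The weight at $k\ge(1-c/2)N/2$ is thus at most $e^{-csN/4}$. Define $\chi$ as the restriction of $\psi$ to $0\le k\le N/2$. The comparison of $\mathcal L$ with $H$ proves (i).

At real points, Cauchy's estimate gives $|w_n|=|B[x_{n-1}]|\le C$. Since $Qx=e+w_n+mx(1-x)$ and $\langle x\rangle=I$, we have $x-I=O(1/Q)$. The identity $(K-2j)\psi=N(x-I)\psi$ proves (ii).

At $Q=N^2$ this identity also bounds the norm of the $k<0$ part by $C/N$. That part decouples exactly, so the bound holds at all earlier times. Hence $\|\chi\|=1+O(1/N)$.

Finally, $|\partial_Qx|\le C\ell/d\le CN$ at real points. The time-derivative term of $NB$ is therefore $O(N^2\dot Q)$. This proves (iii) with $z=Ne-Q$. ∎

### 6. Identification of the level

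It remains to show that $\chi(0)$ approximates the $j$th eigenvector. Lemma 1 at $q_1$ gives $E_{j-1}(q_1)>C_0$, and this persists for larger $Q$. Also $E_j\le2Qj\le(1-c)QN$. By Lemma 2(b), the gap around $E_j(Q)$ is at least $cN^{-1/2}$ for every $Q\ge q_1$.

Suppose (iii) holds and $|\langle\phi_j|\chi\rangle|\ge1/2$. Then $|z-E_j|\le C/N$. The gap forces the component of $\chi$ orthogonal to $\phi_j$ to be $O(N^{-1/2})$. So the overlap cannot lie in $[1/2,9/10]$.

At $Q=N^2$ and $v=N^{-5}$, the overlap is $1-o(1)$ by (ii) and (10). Decrease $t$ to zero at this value of $v$, and then increase $v$ to $\ell^{-5}$. Along this whole path $\dot Q\le N^{-3}$. By continuity, $\chi(0)$ at $v=\ell^{-5}$ equals $\phi_j(q+\ell^3/N)$ up to a phase and an error $O(N^{-1/2})$.

By (i) and Duhamel's formula, the true evolution follows $\chi(t)$ through the second stage with an additional error $O(\ell^6/N)$. At its end $Q\ge N$, and (ii) gives (13). This completes the proof of Theorem 2. ∎
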